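\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ga}{\langle a\rangle}

\begin{document}
\title[Linearity of profinite CA-groups]{Linearity of profinite groups in which centralizers are abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

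\begin{abstract}
By means of graded Lie algebras, polynomial identities and filtrations of completed group algebras, we prove that a profinite CSA-group is abelian, pro-$p$, or linear over a field. More generally, a profinite group with abelian centralizers is pro-$p$, or is linear over a product of fields modulo a soluble normal subgroup. Neither analyticity nor finite generation is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A group is a \emph{CA-group} if its non-trivial elements have abelian centralizers. It is a \emph{CSA-group} if these centralizers are malnormal as well. By the work of Suzuki \cite{Su} and of Brauer, Suzuki and Wall \cite{BSW}, an insoluble finite CA-group is isomorphic to some $\mathrm{PSL}(2,2^m)$. For finite groups, then, a condition on centralizers alone produces a field and a faithful representation over it.

Shumyatsky, Zalesskii and Zapata \cite[Theorem~A]{ShZZ} proved that a profinite CA-group is virtually abelian or virtually pro-$p$, and they gave strong restrictions on the finite quotient. The open pro-$p$ subgroup was left undetermined. Pro-$p$ CA-groups form a very large class, which contains the free pro-$p$ groups and the pro-$p$ limit groups. Mendon\c ca, Weigel and Zapata \cite{MWZ} studied the $p$-adic analytic case. They described the Lie algebras that occur, and showed that $\mathrm{SL}_1(D)$, for suitable $p$-adic division algebras $D$, is a CSA-group that is neither abelian nor pro-$p$.

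Those examples are linear by construction. We show that all examples are linear.

\begin{theorem}\label{t:CSA}
Every profinite CSA-group is abelian, pro-$p$ for some prime $p$, or linear over a field.
\end{theorem}

This is a special case of a result on all profinite CA-groups.

\begin{theorem}\label{t:CA}
Let $G$ be a profinite CA-group which is not pro-$p$ for any prime $p$.
\begin{itemize}
\item[(a)] There is a closed soluble normal subgroup $\Sigma$ such that $G/\Sigma$ embeds in $\GL_n(\Lambda)$ for some $n$ and some Cartesian product of fields $\Lambda$.
\item[(b)] If $G$ has no non-trivial abelian normal subgroup, then $G$ is linear over a field.
\end{itemize}
\end{theorem}

\begin{cor}\label{c:simple}
In case \textup{(b)}, suppose that $G$ is infinite. Let $P$ be an open normal pro-$p$ subgroup and let $a\in G$ have prime order $q\neq p$. Then there are an adjoint simple algebraic group $\mathbf S$ over an algebraically closed field and an embedding $P\ga\to\mathrm{Aut}(\mathbf S)$ such that the Zariski closure of $P$ contains $\mathbf S$ and $C_{\mathbf S}(a)^\circ$ is a torus. If $q=2$, then $\mathbf S=\mathrm{PGL}_2$.
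\end{cor}

Representations in this paper are abstract homomorphisms; no continuity is asserted. The hypothesis in (b) is needed, as a Cartesian product of infinitely many groups of order $6$ shows in the cyclic case. The conclusion cannot be strengthened to $p$-adic analyticity, as the CA-group $\mathrm{SL}_2(\mathbb F_2[[t]])$ shows.

The main step uses the centralizer of only one element.

\begin{theorem}\label{t:aut}
For each prime $q$ there is an integer $n(q)$ with the following property. Let $p\ne q$ be a prime, and let $P$ be a finitely generated pro-$p$ group without non-trivial abelian normal subgroups. If $P$ has an automorphism of order $q$ with abelian fixed-point subgroup, then the representations of $P$ of degree $n(q)$ over fields of characteristic $0$ or $p$ separate the elements of $P$.
\end{theorem}

When the fixed-point subgroup is trivial, the group is nilpotent by Higman's theorem \cite{Hi}. When it is abelian, a theorem of Bahturin and Zaicev \cite{BZ} gives a polynomial identity for the associated Lie algebra. We need the following more precise information.

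\begin{theorem}\label{t:Lie}
Let $k$ be an algebraically closed field of characteristic different from the prime $q$. Let $L$ be a $\Z/q$-graded Lie algebra over $k$ with $L_0$ abelian, and let $V$ be a graded $L$-module with $L_0V_0=0$.
\begin{itemize}
\item[(a)] If $V$ is graded-simple, its endomorphisms of degree $0$ are scalars, and $L_0V\neq0$, then $\dim V\leq d(q)$ for a number $d(q)$ depending only on $q$.
\item[(b)] If $k$ has positive characteristic and $L$ is finitely generated, then the associative algebra generated by $L$ in $\End_k(V)$ satisfies a polynomial identity.
\end{itemize}
\end{theorem}

Section~2 proves Theorem~\ref{t:Lie}, without any classification of simple Lie algebras. A pro-$p$ group acts trivially on its own graded Lie algebra, so a further idea is needed to obtain representations. In Section~3 we let the group act on a Lie algebra built from all of its normal closures of single elements at once. An element that is invisible in the resulting representations forces certain ideals of a completed group algebra to be nilpotent, and this yields an abelian normal subgroup.

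We use standard ring theory as in \cite{Ro}: the density theorem, Posner's theorem, and the following two results. If an algebra over an algebraically closed field $k$ has dimension less than $|k|$, then its Jacobson radical is nil and its simple modules have only scalar endomorphisms (Amitsur). A finitely generated PI algebra over a field has finite dimensional simple modules and nilpotent Jacobson radical (Razmyslov--Kemer--Braun, see \cite{Br}).

\section{Lie algebras}

Throughout this section $k$ is algebraically closed of characteristic $\ne q$, and $\omega\in k$ is a primitive $q$-th root of unity. \emph{Bounded} means bounded in terms of $q$ alone. We quote two results.

\begin{fact}[Higman \cite{Hi}]\label{f:Higman}
There is $\eta=\eta(q)$ such that a $\Z/q$-graded Lie ring with trivial zero component is nilpotent of class at most $\eta$. The same bound holds for a finite $p$-group with a fixed-point-free automorphism of order $q$.
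\end{fact}

\begin{fact}[Khukhro--Shumyatsky, Bergen--Grzeszczuk; see \cite{Kh}]\label{f:KS}
A $\Z/q$-graded Lie ring $\fk$ with $[\fk,\fk_0,\dots,\fk_0]=0$, where $\fk_0$ occurs $m$ times, is soluble of derived length bounded in terms of $m$ and $q$.
\end{fact}

Let $A$ be an associative algebra containing an element $a$ with $a^q=1$. An element $u$ has \emph{degree} $i\in\Z/q$ if $aua^{-1}=\omega^iu$. Let $e_j\in k[a]$ be the spectral idempotents, so that $ae_j=\omega^je_j$, and $ue_j=e_{i+j}u$ for $u$ of degree $i$.

We call $A$ \emph{admissible} if it is generated by $a$ and a graded Lie subalgebra $L$ such that
\[
H=L_0\ \text{ is abelian}\qquad\text{and}\qquad He_0=0 .
\]
Quotients of admissible algebras are admissible. The modules in Theorem~\ref{t:Lie} are modules for admissible algebras, with $a$ acting as the grading operator. We write $S$ for the unital subalgebra generated by $H$, and $I=AHA$.

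\subsection{Rewriting words}
A \emph{word} is a product of homogeneous elements of $L$, called its \emph{letters}. To \emph{rewrite} a word $w$ is to express each $we_j$ as a linear combination of elements $w'e_j$, where $w'$ is a product of Lie monomials, called its \emph{factors}, using each letter of $w$ exactly once.

Apply Fact~\ref{f:Higman} to a free Lie algebra. It shows that a Lie monomial in more than $\eta$ letters is a combination of monomials in the same letters having a submonomial of degree $0$. By the Jacobi identity, such a submonomial can be moved onto the other letters. Alternating these two steps gives:
\begin{equation}\label{e:nf}
\parbox{0.85\textwidth}{A Lie monomial of non-zero degree is a combination of Lie monomials in at most $\eta$ elements $[x,h_1,\dots,h_s]$, where $x$ is a letter of non-zero degree, $s\geq0$, and the $h_i$ are Lie monomials of degree $0$.}
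\end{equation}

Statements like the next one are familiar in circuit complexity (cf.~\cite{Gr}).

\begin{lemma}\label{l:cube}
Let $f$ be a function from the subsets of $\{1,\dots,m\}$ to a $k$-vector space, all of whose $(d+1)$-fold differences in distinct coordinates vanish. Suppose that $m\geq q(d+1)$ and that $f(T)=0$ whenever $|T|$ lies in a given class modulo $q$. Then $f=0$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. For $d>0$, induction applies to $f(T\cup\{i\})-f(T\cup\{j\})$ as a function of the other $m-2$ coordinates. So $f$ is symmetric. Hence $f(T)=\Phi((1+z)^{|T|})$ for a linear map $\Phi$ on $k[z]/(z^{d+1})$. Since $q\ne0$ in $k$, this ring is spanned by $(1+z)^{s+qj}$, $0\leq j\leq d$, for any fixed $s$. Thus $\Phi=0$.
\end{proof}

\begin{lemma}\label{l:rewrite}
There is a bounded $N$ such that every word with a letter in $H$ can be rewritten using products that have a factor in $H$ and at most $N$ factors of non-zero degree. Consequently $I$ is spanned by elements $swe_j$, where $s\in S$ and $w$ is a word of length at most $N+1$ with a letter in $H$.
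\end{lemma}

We call such words $w$ \emph{short}.

\begin{proof}
Put $t=\eta+1$ and $m=2tq$. Let $h\in H$ and $y_1,\dots,y_m\in L_i$, with $i\neq0$. Write $y_T$ for the product of the $y_l$, $l\in T$, in increasing order. We claim that $y_Thy_{T^c}$ can be rewritten with at most $m+1-t$ factors.

In the free algebra, a $2t$-fold difference of $T\mapsto y_Thy_{T^c}$ vanishes when any one of the $2t$ variables concerned is set equal to $1$. So none of these variables is a factor by itself in its Poincar\'e--Birkhoff--Witt (PBW) expansion, and every term has at most $m+1-t$ factors. Moreover $y_Thy_{T^c}e_j=0$ if $j+i|T^c|\equiv0\pmod q$. The claim follows from Lemma~\ref{l:cube}, applied modulo the span of these shorter products.

Now take a product with $\nu$ factors obtained from the given word. One factor contains a letter from $H$. Expanding it by \eqref{e:nf}, we get products $uhu'$ with $h\in H$ and at most $\nu+\eta$ factors. If there are sufficiently many factors of non-zero degree, then $u$ or $u'$ has $m+2t$ factors of one degree $i\ne0$. Collect them next to $h$. Each commutator produced shortens the product by one and uses up at most two of them. So, modulo products shortened by $t$, we have $m$ of them next to $h$, and the claim applies. We obtain products with fewer than $\nu$ factors.

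Repeat this as long as possible, and expand by \eqref{e:nf} once more. This proves the first assertion. For the second, move all but one of the factors in $H$ to the left, regarding the resulting commutators as new letters.
\end{proof}

\begin{lemma}\label{l:nil}
Let $\fk$ be a graded ideal of $L$ such that $\fk_0^n=0$ in $A$. Then the ideal $I\cap A\fk$ is nilpotent, of index bounded in terms of $n$ and $q$.
\end{lemma}

\begin{proof}
Note that $A\fk=\fk A$. If $\fk$ is abelian and $y_1,\dots,y_{2q}\in\fk_i$ with $i\neq0$, then $T\mapsto y_Thy_{T^c}e_j$ has vanishing second differences. Lemma~\ref{l:cube} gives $H\fk_i^{2q}=0$. Hence $I\fk^m=0$ for $m=2q^2+n$.

In general, pass to $A/A[\fk,\fk]$ to get $(I\cap A\fk)^{m+1}\subseteq I\cap A[\fk,\fk]$. Any product of $2n$ elements of $\ad\fk_0$ is zero, so Fact~\ref{f:KS} bounds the derived length of $\fk$. Now iterate.
\end{proof}

\subsection{Weights}
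We begin with the usual highest weight computation.

\begin{lemma}\label{l:hw}
Let $x_j,y_j$ $(1\leq j\leq m)$ be elements of a Lie algebra with $[x_j,y_l]=0$ for $j\ne l$, and put $h_j=[x_j,y_j]$. Let $U$ be a subspace of a module which is stable under all $h_j$ and killed by all $x_j$. If $y_m\cdots y_1U=0$, then $h_m\cdots h_1U=0$.
\end{lemma}

\begin{proof}
For $u\in U$ we have $x_sy_m\cdots y_su=y_m\cdots y_{s+1}h_su$. Apply $x_1,\dots,x_m$ in turn.
\end{proof}

\begin{lemma}\label{l:weights}
There is a bounded $n$ with the following property. Let an admissible algebra $A$ have a second grading, by \emph{weights} in a $k$-vector space $\Gamma$. Suppose that $L$ is a graded subspace and that $a$, $H$ and $e_0Ae_0$ have weight $0$. Let $w_1,\dots,w_n$ be short words in letters homogeneous for both gradings. If the weights of the $w_j$ are linearly independent, then $w_1\cdots w_n=0$.
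\end{lemma}

\begin{proof}
Write $L^\beta$ for the weight components of $L$.

\smallskip\noindent{\bf Step 1.} \emph{There is a bounded $t$ such that, for linearly independent $\beta_1,\dots,\beta_t$, a product of elements of $L^0$ is zero if it contains a factor from each $H\cap[L^{\beta_j},L^{-\beta_j}]$.}

Fix $i\ne0$, and put $X_j=L_i^{\beta_j}$, $Y_j=L_{-i}^{-\beta_j}$ and $H_j=[X_j,Y_j]$. In this step all products have distinct indices. We have $[X_j,Y_l]=0$ for $j\neq l$. A product of $2q$ of the $X_j$, multiplied by any $e_l$, contains a segment of non-zero weight in $e_0Ae_0$. So it is zero. It also acts as zero in the adjoint representation on each remaining $X_l$, since it passes through a component of $H$ of non-zero weight. The same holds for the $Y_j$. By Lemma~\ref{l:hw}, any $2q$ of the $\ad H_j$ with $j\neq l$ kill $X_l$.

We claim that if a left $H$-submodule $U$ of $A$ is killed by all products of $d$ of the $X_j$, $j\in E$, then it is killed by all products of $4qd$ of the $H_j$, $j\in E$. This is trivial for $d=0$. Let $d>0$ and put $s=4q(d-1)+2q$. For $l\in E$, induction applies to $X_lU$ and $E\smallsetminus\{l\}$. Moving $X_l$ to the right, we find
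\[
X_lH_{j_1}\cdots H_{j_s}U=0\qquad\text{for }l\in E\smallsetminus\{j_1,\dots,j_s\}.
\]
By Lemma~\ref{l:hw}, any $2q$ further $H_l$ kill $H_{j_1}\cdots H_{j_s}U$. This proves the claim.

Taking $U=A$, we see that products of $8q^2$ of the $H_j$ vanish. Put $\fk_j=[L^{\beta_j},L^{-\beta_j}]$, an ideal of $L^0$. As $H$ is commutative, products of $8q^3$ of the spaces $H\cap\fk_j$ vanish. Let $R=k[\epsilon_1,\dots,\epsilon_t]/(\epsilon_1^2,\dots,\epsilon_t^2)$. Step~1 follows from Lemma~\ref{l:nil}, applied to the ideal $\sum_j\fk_j\otimes\epsilon_jR$ of $L^0\otimes R$.

\smallskip\noindent{\bf Step 2.} Put $K=N\eta+1$, $M=tK(N+1)$ and $n=KM$. Divide $w_1\cdots w_n$ into $M$ blocks of $K$ short words. Rewrite each block by Lemma~\ref{l:rewrite}, and expand by \eqref{e:nf}. Each resulting product consists of at most $MN\eta$ original letters, together with Lie monomials of degree $0$ having at most $K(N+1)$ letters each. We may assume that these monomials have weight $0$.

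Let $\Gamma_0$ be the span of the weights of the letters outside these monomials. The weights of all letters span a space of dimension at least $M$ modulo $\Gamma_0$. We can therefore choose $h_1,\dots,h_t$ among the monomials so that $h_j$ has a letter of weight outside $\Gamma_{j-1}$. Here $\Gamma_j$ is spanned by $\Gamma_{j-1}$ and the weights of the letters of $h_j$.

By induction on length and the Jacobi identity, $h_j$ is a sum of brackets $[x,y]$ in which $x$ has weight in $\Gamma_j\smallsetminus\Gamma_{j-1}$. Now replace $\Gamma$ by $\Gamma/\Gamma_0$ and apply Step~1.
\end{proof}

The following definition makes sense for any algebra $A$, any ideal $I$, and any commuting subspace $H$ generating a subalgebra $S$. For $v=(v_0,\dots,v_n)\in k^{n+1}$, let $(v)$ be the ideal of $S^{\otimes(n+1)}$ generated by the elements $\sum_jv_jh^{(j)}$, $h\in H$, where $h^{(j)}$ denotes $h$ in position $j$.

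We say that $H$ \emph{satisfies a relation of size $(n,r)$ on $I$} if there are $r$ non-zero vectors $v$, possibly repeated, such that
\begin{equation}\label{e:rel}
\sum s_0u_1s_1\cdots u_ns_n=0\qquad(u_1,\dots,u_n\in I)
\end{equation}
for every $\sum s_0\otimes\dots\otimes s_n$ in the product of the ideals $(v)$.

We write this product as $\Delta_0\cdots\Delta_n$, where $\Delta_j$ collects the vectors whose last non-zero entry is $v_j$. Thus $\Delta_j$ comes from $S^{\otimes j}\otimes S$. It is a product of at most $r$ ideals, each generated by the elements $1\otimes h-\lambda(h)\otimes1$ for some linear map $\lambda\colon H\to S^{\otimes j}$.

\begin{prop}\label{p:rel}
In an admissible algebra, $H$ satisfies a relation of bounded size on $I$.
\end{prop}

\begin{proof}
Take $n$ from Lemma~\ref{l:weights}. Fix the lengths of $n$ short words and the degrees $i_1,\dots,i_m$ of all their letters. There are boundedly many choices. The ring $\mathrm{Sym}(H)^{\otimes m}$ acts on $L_{i_1}\otimes\dots\otimes L_{i_m}$ through $\ad$. Let $\mathfrak a$ be the ideal of operators whose image is killed by the multiplication map to $A$.

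For $v\in k^m$ define the ideal $(v)$ as above, and for a subspace $U$ put $(U)=\sum_{v\in U}(v)$. Let $\sigma_E\in k^m$ be the characteristic vector of a set $E$ of letters, and let $b_1,\dots,b_n$ be the characteristic vectors of the $n$ words. Consider the subspaces $U$ spanned by vectors $\sigma_E$. Call $U$ \emph{good} if it contains a non-zero vector $v_U$ in the span of the $b_j$. Put $\Delta=\prod_{U\text{ good}}(v_U)$.

If $U$ is not good, then
\begin{equation}\label{e:bad}
\prod_{\sigma_E\notin U}(\sigma_E)\subseteq\mathfrak a .
\end{equation}
To see this, take the free admissible algebra on $m$ letters of the given degrees, with the tautological weights in $k^m/U$. By Lemma~\ref{l:weights}, the product of the letters lies in the ideal generated by the elements of non-zero weight in $H$ and $e_0Ae_0$. Take the multilinear part of this relation. Each term contains an element of $H$ or $e_0Ae_0$ on a set of letters $E$ with $\sigma_E\notin U$. Since $H$ commutes with $H$ and with $e_0Ae_0$, that term vanishes on the image of $(\sigma_E)$. This proves \eqref{e:bad}.

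Downward induction on $U$ now gives $\Delta^e\subseteq(U)+\mathfrak a$ with $e$ bounded. This is clear if $U$ is good. Otherwise, multiply the inclusions for the larger spaces $U+k\sigma_E$ and use \eqref{e:bad}. For $U=0$ we get $\Delta^e\subseteq\mathfrak a$.

Applying $\ad h$ to $u_j$ in \eqref{e:rel} corresponds to multiplying the tensor by $h^{(j-1)}-h^{(j)}$. These differences and the $h^{(0)}$ generate $S^{\otimes(n+1)}$. Hence the tensors satisfying \eqref{e:rel} for all short words of the fixed shapes form an ideal, which contains a product of boundedly many ideals $(v)$ with $v\ne0$. Multiply over all shapes and use the last assertion of Lemma~\ref{l:rewrite}.
\end{proof}

\subsection{Simple modules}
The next result contains Theorem~\ref{t:Lie}(a).

\begin{prop}\label{p:simple}
Let $V$ be a simple module for an admissible algebra $A$, with $\End_A(V)=k$ and $HV\ne0$. Then $\dim V$ is bounded. Moreover, extend the weights of $H$ on $V$ to $L$ by zero in non-zero degrees. Then the annihilator of $V$ in $L$ is the largest ideal on which all these weights vanish.
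\end{prop}

\begin{proof}
We may assume $A\subseteq\End_k(V)$. The ideal $I$ acts densely on $V$, so Proposition~\ref{p:rel} gives $\Delta_0\cdots\Delta_n=0$. Take $j$ minimal with $\Delta_0\cdots\Delta_j=0$, and put $\mathfrak b=\Delta_0\cdots\Delta_{j-1}$, a non-zero ideal of $S^{\otimes j}$. Then $\Delta_j\subseteq\mathrm{Ann}(\mathfrak b)\otimes S$.

Map $S^{\otimes j}/\mathrm{Ann}(\mathfrak b)$ to a field $K$. In $K\otimes S$, a product of at most $r$ ideals of codimension at most one is zero. So $S$ is algebraic over $k$, it has at most $r$ characters, and the $r$-th power of its nilradical is zero.

We obtain generalized weight decompositions $V=\bigoplus V^\lambda$ and $L=\bigoplus L^\alpha$, with at most $r$ and $r^2$ summands. In degree $0$ only the weight $0$ occurs. Let $H'\subseteq H$ be the common kernel of the weights $\lambda$, so that $(H')^r=0$. By Lemma~\ref{l:nil}, some $\lambda$ is non-zero. Considering passage through degree $0$, we get for $i\ne0$:
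\begin{equation}\label{e:nilp}
\begin{aligned}
&(L_i^\alpha)^{2q}\text{ kills $V$ and $L$} &&\text{if }\alpha\ne0,\\
&(L_i^0)^q\text{ kills }V^\lambda &&\text{if }\lambda\ne0.
\end{aligned}
\end{equation}

\noindent{\bf Step 1.} \emph{Let $X=L_i^\alpha$ and $Y=L_{-i}^{-\alpha}$, with $i\ne0$. Then the space $\{x\in X:[x,Y]\subseteq H'\}$ has bounded codimension in $X$.}

Put $Y^{(0)}=Y$, and let $Y^{(s+1)}$ be spanned by the elements $[h,y]+\alpha(h)y$ with $h\in H$, $y\in Y^{(s)}$. Then $Y^{(2r)}=0$. Put $X^{(s)}=\{x\in X:[x,Y^{(s)}]\subseteq H'\}$. It suffices to bound $\dim X^{(s+1)}/X^{(s)}$.

Let $X'=X^{(s+1)}$ and $Y'=Y^{(s)}$. The bracket gives an $H$-invariant pairing $X'\times Y'\to H/H'$, with left kernel $X''=X^{(s)}$ and right kernel $Y''\supseteq Y^{(s+1)}$. Thus $H$ acts on $X'/X''$ and $Y'/Y''$ by the scalars $\alpha$ and $-\alpha$.

Suppose that $x_j\in X'$ and $y_j\in Y'$ $(1\leq j\leq t)$ satisfy $[x_j,y_l]\in H'$ for $j\ne l$ and $h_j=[x_j,y_j]\notin H'$. If this family cannot be enlarged, then $\dim X'/X''\leq tr+tr^2$. So it suffices to bound $t$.

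Let $\fL=\fL^-\oplus H\oplus\fL^+$ be the $\Z$-graded subalgebra of $L[\tau^{\pm1}]$ generated by $Y'\tau^{-1}$, $H$ and $X'\tau$. Let $\fr^+$ and $\fr^-$ be the ideals of $\fL^+$ and $\fL^-$ generated by $X''\tau$ and $Y''\tau^{-1}$. The Jacobi identity shows that $\fr=\fr^-\oplus H'\oplus\fr^+$ is an ideal of $\fL$. In $\fL/\fr$, the images of $x_j\tau$ and $y_l\tau^{-1}$ commute for $j\ne l$.

If $\alpha\ne0$, apply Lemma~\ref{l:hw} and \eqref{e:nilp} to the line spanned by one $y_l\tau^{-1}$ in $\fL/\fr$. It follows that $\alpha(h_j)\neq0$ for at most $2q$ indices.

Next let $\lambda\ne0$. By \eqref{e:nilp}, there is an $H$-eigenvector $v\in V$, of weight $\mu\in\lambda+\Z\alpha$, with $Xv=0=Y^{2q}v$. It generates a highest weight $\fL$-module in $V[\tau^{\pm1}]$. The graded-simple quotient of this module depends only on $\mu$. Since $\mu(H')=0$, it is a module for $\fL/\fr$. By Lemma~\ref{l:hw}, $\mu(h_j)\ne0$ for fewer than $2q$ indices. So $\lambda(h_j)\ne0$ for fewer than $4q$ indices, and $t\leq4qr$.

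\smallskip\noindent{\bf Step 2.} The sum $L'$ of $H$ and the spaces in Step~1 has bounded codimension in $L$. It kills every $\lambda$ in the coadjoint module $L^*$. Choose a basis of a complement, consisting of elements of the $L_i^\alpha$. Order a basis of $L$ by taking first the complementary elements with $\alpha\ne0$, then those with $\alpha=0$, and then a basis of $L'$.

For $\lambda\ne0$, the functionals in $U(L^0)\lambda$ factor through $L\to L^0\to\End_k(V^\lambda)$. By \eqref{e:nilp} they are killed by $x^{2q}$ for $x\in L_i^0$, $i\neq0$. The PBW theorem and \eqref{e:nilp} now bound $\dim U(L)\lambda$.

Hence the largest ideal $\fk$ on which all weights vanish has bounded codimension. It is graded and $\fk_0\subseteq H'$. Since $A$ is prime, Lemma~\ref{l:nil} gives $\fk=0$. So $\dim L$ is bounded. Finally, $V=U(L)v$ for a homogeneous $H$-eigenvector $v$ of non-zero weight, and the same PBW argument bounds $\dim V$.
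\end{proof}

\subsection{Finitely generated algebras}
The next lemma adapts the method of Razmyslov and Zubrilin for adjoining integrality relations (cf.~\cite{Zu}).

\begin{lemma}\label{l:integral}
Let a commuting subspace $H$ of an algebra $A$ satisfy a relation of size $(n,r)$ on an ideal $I$. Then there is a homomorphism $A\to A'$ with the following properties. Its kernel meets $I$ in a nilpotent ideal. The algebra $A'$ is generated by the image of $A$ and a central subalgebra $\Lambda$. There are linear maps $\lambda_i\colon H\to\Lambda$ such that
\[
(h_1-\lambda_1(h_1))\cdots(h_r-\lambda_r(h_r))=0\quad\text{in }A'\qquad(h_i\in H).
\]
\end{lemma}

\begin{proof}
Take the tautological maps $\lambda_i\colon H\to\mathrm{Sym}(H)^{\otimes r}$. Let $A'$ be the quotient of $\mathrm{Sym}(H)^{\otimes r}\otimes A$ by these relations, and let $K$ be the kernel of $A\to A'$.

Let $Z_j$ be the ideal generated by the elements $\sum s_0u_1s_1\cdots u_js_j$, with $u_i\in I$ and $\sum s_0\otimes\dots\otimes s_j\in\Delta_0\cdots\Delta_j$. Put $Z_{-1}=A$, and note that $Z_n=0$.

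Specialize the $\lambda_i$ to the maps $H\to S^{\otimes j}$ defining $\Delta_j$, and any remaining ones to zero. For $w\in K$ we find that $1\otimes w$ lies in the ideal of $S^{\otimes j}\otimes A$ generated by $\Delta_j$. Multiply by an element of $\Delta_0\cdots\Delta_{j-1}$ and apply
\[
s_0\otimes\dots\otimes s_{j-1}\otimes u\longmapsto s_0u_1s_1\cdots s_{j-1}u_ju .
\]
This gives $Z_{j-1}IK\subseteq Z_j$. Hence $(IK)^{n+1}=0$.
\end{proof}

\begin{lemma}\label{l:nonzero}
Let $A$ be admissible, $x\in L_i$ with $i\ne0$, and $m\geq0$. Let $s$ and $t$ denote left and right multiplication by $x$. There is a non-zero binary form in $s^q,t^q$ that kills all words of length at most $m$.
\end{lemma}

\begin{proof}
Let $y\in L_l$. The polynomials $f(s,t)$ with $(fy)e_j=0$ form a $k[s]$-module. It contains $(s-t)^\alpha t^\beta$ whenever $l+\alpha i\equiv j+\beta i\equiv0\pmod q$.

The ring $k[s,t]$ is finite over its graded subring $k[s,(s-t)^q,t^q]$, and by Galois theory the two have the same field of fractions. So the conductor contains a non-zero form $\phi$. Then $\psi=(s-t)^qt^q\phi$ kills $L$.

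Let $E_m$ be the $k[x]$-bimodule generated by the words of length at most $m$. Modulo $E_{m-1}$, a word $y_1\cdots y_m$ is symmetric in its letters. Let $z_j$ denote the operation of applying $\ad x$ to the $j$-th letter. The polynomials in $t,z_1,\dots,z_m$ that send all such words into $E_{m-1}$ form an ideal. It contains $\psi(t+z_m,t)$, and hence every $\psi(t+z_j,t)$.

The algebra $k[z_1,\dots,z_m]/(\psi(1+z_j,1):1\le j\le m)$ is finite dimensional, so $1+\sum z_j$ satisfies a non-zero polynomial in it. Homogenize, and note that $s=t+\sum z_j$. We get a non-zero form in $s,t$ mapping $E_m$ into $E_{m-1}$. Since $s-t$ kills $E_0$, some non-zero form kills $E_m$. It divides a non-zero form in $s^q,t^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lie}(b)]
Let $A$ be admissible, with $L$ generated by finitely many homogeneous elements. We show that $A$ is PI. Let $x_1,\dots,x_m$ be the Lie monomials in the generators that have non-zero degree and length at most $\eta$. By Fact~\ref{f:Higman} they span the image of $L$ in $A/I$. In positive characteristic, the enveloping algebra of a finite dimensional Lie algebra is finite over its centre. So $A/I$ is PI.

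Apply Lemma~\ref{l:integral} to $H$. By Lemma~\ref{l:rewrite}, the ideal generated by $I$ in the new algebra is spanned over the centre by elements $we_j$, with $w$ a word of bounded length. Binary forms split into linear factors, so Lemma~\ref{l:nonzero} shows that each $kx_i^q$ satisfies a relation on this ideal. Apply Lemma~\ref{l:integral} to these $m$ subspaces in succession.

We obtain a map $A\to A''$ whose kernel $K$ meets $I$ in a nilpotent ideal. Here $A''$ is generated by $A$ and a central subalgebra $\Lambda$. Each $x_i$ is integral over $\Lambda$, of degree $e$ say, and each product of $r$ elements of $H$ is a $\Lambda$-combination of its proper subproducts.

Consider the free admissible algebra on our generators, graded by length, modulo the relations $H^r=0$ and $x_i^e=0$. Its ideal generated by $H$ is nilpotent by Lemma~\ref{l:nil}. The quotient by that ideal is finite dimensional by the PBW theorem. So all sufficiently long words in the generators vanish there.

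It follows that in $A''$ every sufficiently long word is a $\Lambda[a]$-combination of shorter ones. Thus $A''$ is a finite $\Lambda$-module, and $A/K$ is PI. Since $A/I$ is PI and $I\cap K$ is nilpotent, $A$ is PI.
\end{proof}

\begin{cor}\label{c:short}
There is a bounded $\ell$ with the following property. Let $A$ be admissible of positive characteristic, with $L$ generated by a finite set $X$ of homogeneous elements, and let $X^+\subseteq X$. If the ideal of $A$ generated by $X^+$ is not nilpotent, then some Lie monomial in $X$ of length at most $\ell$, involving an element of $X^+$, is not nilpotent.
\end{cor}

\begin{proof}
The radical of $A$ is nilpotent. So some $w\in X^+$ acts non-trivially on a finite dimensional simple module $V$. The monomials involving $w$ span a graded ideal and are closed under brackets. By Jacobson's form of Engel's theorem \cite[Ch.~II]{Ja}, one of them is not nilpotent on $V$. If $HV=0$, its length is at most $\eta$.

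If $HV\ne0$, then $\dim V\leq d=d(q)$. We may replace $X$ by a subset with at most $d^2$ elements, containing $w$ and having the same span in $\End_k(V)$. Take $d^2$ generic $d\times d$ matrices over $\Z$, and the Lie monomials involving the first of them. The non-leading coefficients of their characteristic polynomials generate an ideal. By Hilbert's basis theorem, monomials of bounded length suffice to generate it.
\end{proof}

\section{Some universal algebras attached to pro-$p$ groups}

Let $G=P\rtimes\ga$, where $P$ is pro-$p$, $a$ has prime order $q\ne p$, and $C=C_P(a)$ is abelian. Until the end of \S\ref{ss:nilideals}, $P$ is finitely generated. Subgroups and normal closures are abstract unless they are called closed. Powers of closed ideals are understood to be closed.

We use three standard facts on coprime action. The fixed points of $a$ in a continuous quotient of $P$ are the image of $C$. Every element of $aP$ is conjugate to an element of $aC$. Every element of $P$ has the form $c[g,a]$ with $c\in C$ and $g\in P$; in finite quotients this follows by induction along a central series.

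Put $W=\Z_p[\omega]$. Degrees and the idempotents $e_j$ are defined over $W$ as before.

\subsection{Filtrations}
Let $\cA$ be a profinite $W$-algebra with a continuous homomorphism $G\to\cA^\times$ such that $(c-1)e_0=0$ for all $c\in C$. Let $\fg\subseteq\cA$ be a $G$-invariant Lie $W$-subalgebra, possibly zero, such that
\begin{equation}\label{e:g}
\fg_0\text{ is abelian},\qquad C\text{ centralizes }\fg_0,\qquad \fg_0e_0=0 .
\end{equation}

Let $X$ be a finite family, permuted by $a$, of elements of $\fg$ and of elements $g-1$ with $g\in P$. Assume that the $g$ that occur generate $P$ topologically, that $X$ and $a$ generate $\cA$ topologically, and that products of members of $X$ tend to zero as their length grows. Give each member a non-negative integer \emph{level}, invariant under $a$. The level of a product is the sum of the levels of its terms.

Let $F_m$ be the closed ideal generated by the products of level at least $m$. Let $F_{m,l}$ be the closed span of $F_{m+1}$ and the elements $p^sa^ju$, where $u$ is a product of level $m$ and length at least $l-s$. Put
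\[
\gr\cA=\bigoplus_{m,l}F_{m,l}/F_{m,l+1}.
\]
The class in $F_{m,l}/F_{m,l+1}$ of an element of $F_{m,l}$ is its \emph{symbol}. Note that $P$ acts trivially on $\gr\cA$.

\begin{lemma}\label{l:filt}
\textup{(a)} A Lie monomial in members of $X$ of the form $g-1$ has the same symbol as $\gamma-1$, where $\gamma$ is the corresponding group commutator. A Lie monomial involving a member $y\in\fg$ has the same symbol as an element of the $G$-invariant ideal of $\fg$ generated by $y$.

\textup{(b)} If $F_1$ is not nilpotent, then some Lie monomial in the homogeneous components of members of $X$, of length at most $\ell$ and of positive level, has non-nilpotent symbol.
\end{lemma}

\begin{proof}
Part (a) follows from the identities
\[
[g,g']-1=g^{-1}g'^{-1}[g-1,g'-1],\qquad gyg^{-1}-y=[g-1,y]g^{-1}.
\]

For (b), let $L$ be the Lie algebra over $W/pW$ generated by the symbols of the members of $X$. By (a) and coprime action, $L_0$ is spanned by symbols of elements of $C-1$ and of $\fg_0$. So, after extension of scalars, $L$ and $a$ generate an admissible algebra.

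We have $F_m\ne0$ for all $m$, while $\bigcap_mF_m=0$ and $\bigcap_lF_{m,l}=F_{m+1}$. Hence there are non-zero products of symbols of arbitrarily large level. Apply Corollary~\ref{c:short}.
\end{proof}

\subsection{Construction of representations}
Let $\mathbb A$ be the quotient of $W[[G]]$ by the closed ideal generated by all $(c-1)e_0$, $c\in C$. For $\gamma\in P$, let $J(\gamma)$ be the closed ideal of $\mathbb A$ generated by $\gamma-1$.

Put $n(q)=d(q)^2$. Let $R$ consist of those elements of the normal closure of $C$ that are killed by every representation of $G$ of degree $n(q)$ over a field of characteristic $0$ or $p$.

\begin{prop}\label{p:key}
For each $r\in R$ there is $\nu\geq1$ such that
\[
J([\gamma,r])^\nu\subseteq J(\gamma)^{\nu+1}\qquad\text{for all }\gamma\in P.
\]
\end{prop}

\begin{proof}
For $\gamma\in P$ consider the profinite algebra
\[
\cA_\gamma=\prod_{m\geq0}J(\gamma)^m/J(\gamma)^{m+1}.
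\]
The group $G$ maps to its component with $m=0$. The classes of the elements $g-1\in J(\gamma)^m$, with $g\in P$ and $m\geq1$, span a $G$-invariant Lie algebra. By coprime action its zero component is spanned by classes with $g\in C$, so it satisfies \eqref{e:g}.

Let $x\in\prod_\gamma\cA_\gamma$ have coordinates $\gamma-1+J(\gamma)^2$. Let $\cA$ be the closed subalgebra generated by $x$ and the diagonal image of $G$. Let $\fg$ be the Lie $W$-algebra generated by the conjugates of $x$. It satisfies \eqref{e:g} coordinate by coordinate.

Put $w=x^r-x$, whose coordinates are the classes of $[\gamma,r]-1$. It suffices to show that $w$ generates a nilpotent ideal of $\cA$. Suppose that it does not.

Let $\fw$ be the $G$-invariant ideal of $\fg$ generated by $w$, and let $B$ be the unital associative $W$-algebra generated by $\fg$. Apply Lemma~\ref{l:filt}, giving level $0$ to generators of $P$ and to the $\ga$-conjugates of $x$, and level $1$ to those of $w$. We obtain a homogeneous $z\in\fw$ with non-nilpotent symbol. Every product of $G$-conjugates of $z$ is therefore non-zero.

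Let $\fp$ be an ideal of $B$ maximal among those containing no such product. Then $B/\fp$ is prime and has no non-zero nil ideals. Write $H=\fg_0$. We shall use the identity
\begin{equation}\label{e:cyc}
\kappa_1u_1\cdots\kappa_qu_q=0\qquad(\kappa_j\in B_0,\ \kappa_je_0=0,\ u_j\in B_i,\ i\ne0).
\end{equation}

\noindent{\bf Case 1:} \emph{no $G$-conjugate of $H$ lies in $\fp$.}

Let $k$ be an algebraically closed field over $W$, and let $V$ be a simple $B\otimes_Wk$-module with only scalar endomorphisms and $HV\ne0$. We first show that $V$ has a compatible grading with $HV_0=0$.

If the $q$ twists of $V$ by $\ga$ were pairwise non-isomorphic, then $B_1\otimes k$ would act densely on $V$, by the density theorem for their direct sum. This contradicts \eqref{e:cyc}. As $q$ is prime, $V$ is isomorphic to its twist by $a$, and so has a compatible grading. Now $B_1\otimes k$ is dense in the operators of degree one, and \eqref{e:cyc} forces $HV_j=0$ for some $j$. Shift the grading so that $j=0$.

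Proposition~\ref{p:simple} now gives $\dim V\leq d(q)$. It also shows that the annihilator of $V$ in $\fg\otimes k$ is invariant under $C\ga$, because this group preserves the grading and fixes $H$ pointwise.

Embed $B/\fp$ in $(B/\fp)\otimes_Wk$, with $k$ of the appropriate characteristic and of large cardinality. Let $I_1$ be the intersection of the annihilators in $B/\fp$ of the simple modules with $HV\ne0$, and let $I_2$ be the corresponding intersection for $HV=0$. By Amitsur's theorem $I_1\cap I_2$ is nil, hence zero. Since $I_2\ne0$, we get $I_1=0$. So $B/\fp$ is PI.

By Posner's theorem, for a suitable algebraically closed $k$ there is a finite dimensional simple $B\otimes_Wk$-module $V$ whose annihilator in $B$ is $\fp$. Let $\fk$ be its annihilator in $\fg\otimes k$. By the assumption of Case~1, $H$ acts non-trivially on every $G$-twist of $V$. So $\fk$ is invariant under every conjugate of $C\ga$. These conjugates cover $aP$ and hence generate $G$.

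Thus $G$ acts linearly on $(\fg\otimes k)/\fk$, which has dimension at most $n(q)$. The element $r$ acts trivially, so $w\in\fk$. Hence $\fw\subseteq\fp$, contradicting $z\notin\fp$.

\smallskip\noindent{\bf Case 2:} \emph{some $G$-conjugate of $H$ lies in $\fp$.}

Then $z$ has non-zero degree, and $\gamma_{\eta+1}(\fg)\subseteq\fp$ by Fact~\ref{f:Higman}. Let $\fz$ be the last term of the sequence $\fw,[\fw,\fg],[\fw,\fg,\fg],\dots$ that is not contained in $\fp$. It is $G$-invariant and central modulo $\fp$, so its elements outside $\fp$ are not zero divisors modulo $\fp$.

For $h\in\fz_0$ we have $(hz)^q=0$, while $z^q\notin\fp$. So $\fz_0\subseteq\fp$, and there is $t\in\fz_i\smallsetminus\fp$ with $i\ne0$.

Suppose $\kappa\in B_0$ and $\kappa e_0=0$. Adjusting degrees in \eqref{e:cyc} by powers of $t$, we get $(\kappa B)^q\subseteq\fp$, so $\kappa\in\fp$. In particular $u^c\equiv u\pmod\fp$ for $u\in B_0$ and $c\in C$.

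Taking $u=t^q$ gives $t^c\equiv\zeta(c)t$ with $\zeta(c)\in\langle\omega\rangle$. Taking $u=yt^{q-j}$, for $y\in\fg$ of degree $ji$ with $0\le j<q$, gives $y^c\equiv\zeta(c)^jy$. Hence $\zeta$ is a homomorphism. It is trivial, since every element of $C$ is a $q$-th power. So $y^c\equiv y\pmod\fp$ for all $y\in\fg$.

The same argument applies to every conjugate of $\fp$. Thus $C$ acts trivially on $\fg/(\fg\cap\bigcap_g\fp^g)$, and so does its normal closure, which contains $r$. Again $\fw\subseteq\fp$, a contradiction.
\end{proof}

\subsection{Nilpotent ideals and the proof of Theorem \ref{t:aut}}\label{ss:nilideals}

\begin{prop}\label{p:nilp}
Let $r\in R$ and let $R_0$ be its normal closure in $G$. There is $n$ such that $J([s,a])$ is nilpotent for every $s\in\gamma_{\eta+1}(\gamma_n(R_0))$.
\end{prop}

\begin{proof}
Take $\nu$ from Proposition~\ref{p:key}. It serves for all conjugates of $r$. Choose $n$ with $(\nu+1)^n>3\ell\nu^n$. Put $R_1=\gamma_n(R_0)$ and $x=[s,a]$, and let $M\leq R_1$ be the normal closure of $x$.

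The group $[M,R_1]$ lies in the subgroup generated by the elements $y=[\gamma,r_1,\dots,r_n]$, with $\gamma\in M$ and the $r_i$ conjugate to $r$. For these elements Proposition~\ref{p:key} gives
\begin{equation}\label{e:deep}
J(y)^{\nu^n}\subseteq J(x)^{(\nu+1)^n}.
\end{equation}

We now choose four finite $a$-invariant sets.
\begin{itemize}
\item[(i)] A set $X_0$ of topological generators of $P$.
\item[(ii)] A set $E$ of conjugates of $x$, with $x\in E$, such that $\langle E\rangle$ contains every commutator of length at most $\ell$ that has one entry $x^{a^j}$ and all other entries in $X_0$.
\item[(iii)] A set $Z\subseteq R_1$ with $x\in\gamma_{\eta+1}(\langle Z\rangle)$.
\item[(iv)] A set $Y$ of elements $y$ as above, whose normal closure contains $[g,g']$ for all $g\in E$ and $g'\in E\cup Z$.
\end{itemize}

Suppose that $J(x)$ is not nilpotent. Filter $\mathbb A$ by giving level $0$ to $X_0-1$, level $1$ to the $x^{a^j}-1$, and level $3$ to $Y-1$. By (iv), $E$ commutes with $E\cup Z$ modulo $F_3$. Lemma~\ref{l:filt} gives a Lie monomial $u$ of level $m$, with $1\leq m\leq3\ell$, whose symbol is not nilpotent. In particular $u^j\notin F_{mj+1}$ for all $j$.

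The monomial $u$ does not involve $Y$. Otherwise \eqref{e:deep} would give $u^{\nu^n}\in F_{(\nu+1)^n}$, contrary to the choice of $n$.

Nor does $u$ have two entries of level $1$. Otherwise it has a submonomial $[u',u'']$ in which $u'$ and $u''$ each have exactly one. By Lemma~\ref{l:filt}(a), the symbol of this submonomial is a combination of symbols, at level $2$, of elements $[g,g']-1$ with $g,g'\in\langle E\rangle$. These elements lie in $F_3$, so the symbol is zero.

Therefore $m=1$, and $u$ has the same symbol as a $W$-combination of elements $g-1$ with $g\in\langle E\rangle$. In the coarser graded ring $\bigoplus F_j/F_{j+1}$, the class of this combination is not nilpotent. It is a combination of the commuting classes of the $g-1$, $g\in E$. So one of these classes is not nilpotent, and by conjugation neither is that of $x-1$.

The homogeneous components of the class of $x-1$ commute. The component of degree $0$ vanishes, because $xx^a\cdots x^{a^{q-1}}=1$. Hence $x-1\in\mathbb A$ has a component $z$, of degree $i\ne0$, such that
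\begin{equation}\label{e:tight}
z^{q+1}\notin F_{q+2}.
\end{equation}

Let $Q$ be the closed subgroup generated by $Z$. It commutes with $z$ modulo $F_3$. Let $c\in C_Q(a)$. Given $j$, choose $0\leq l<q$ with $j+li\equiv0\pmod q$. Then
\[
(c-1)z^qe_j\equiv z^{q-l}(c-1)z^le_j=0\pmod{F_{q+2}}.
\]
So $Q_1=\{g\in Q:(g-1)z^q\in F_{q+2}\}$ contains $C_Q(a)$. It is a closed $a$-invariant subgroup, and it is normal because $Q$ commutes with $z^q$ modulo $F_{q+2}$. By coprime action and Fact~\ref{f:Higman}, it contains $\gamma_{\eta+1}(Q)$, and hence every $x^{a^j}$. Since $z$ is a combination of the $x^{a^j}-1$, we get $z^{q+1}\in F_{q+2}$. This contradicts \eqref{e:tight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aut}]
We first show that if $J(x)^m=0$, then the normal closure $M$ of $x$ is soluble. Pass to a finite continuous quotient of $G$. If $U$ is an abelian normal subgroup inside the image of $P$, then $U\otimes W$ is an $\mathbb A$-module, because $C$ centralizes $C_U(a)$. So $\gamma_m(M)$ centralizes $U$. Every characteristic abelian subgroup of the image of $\gamma_m(M)$ is thus central in it, and this image has class at most $2$. This holds in every finite quotient, so $M$ is soluble. By the hypothesis on $P$ it follows that $x=1$.

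Now let $r\in R$. By Proposition~\ref{p:nilp}, the normal subgroup $\gamma_{\eta+1}(\gamma_n(R_0))$ is centralized by $a$. So it is abelian, hence trivial. Then $R_0$ is soluble, and $r=1$. Thus $R=1$.

Let $K$ be the intersection of $P$ with the kernels of all representations of $G$ of degree $n(q)$ in characteristic $0$ or $p$. It meets the normal closure of $C$ trivially. So it centralizes the closed normal closure of $C$, which contains $\gamma_{\eta+1}(P)$. Hence $K$ is nilpotent, and $K=1$.
\end{proof}

\subsection{The soluble radical of a CA-group}
From now on $P$ need not be finitely generated.

\begin{lemma}\label{l:radical}
If $P\ga$ is a CA-group, then the soluble normal subgroups of $P$ have derived length bounded in terms of $q$. In particular there is a largest one, $\Sigma(P)$, and it is closed.
\end{lemma}

\begin{proof}
It suffices to treat $a$-invariant subgroups. We may assume that $P$ is non-abelian and has a non-trivial $a$-invariant abelian normal subgroup. Its centralizer $M$ in $P$ is abelian, and every non-trivial element of $\bar P=P/M$ acts fixed-point-freely on $M$. So does $a$: otherwise $M\times\ga$ would be normal, $a$ would be central, and $P$ would be abelian. Hence, in the $W$-algebra generated by $\bar P$ on $M\otimes W$, any product of $q$ elements of the same non-zero degree vanishes.

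If $s$ lies in an $a$-invariant abelian subgroup of $\bar P$, then $s^a-s$ is a sum of commuting nilpotent operators. So $[s,a]$ is unipotent, hence trivial. An $a$-invariant abelian normal subgroup of $\bar P$ is therefore centralized by all conjugates of $a$ and by $C$, and so is central.

It follows that $a$-invariant nilpotent normal subgroups of $\bar P$ have class at most $2$. Let $F$ be the largest one, and let $Z=Z(F)$. The abelian group $C_F(a)$ commutes with $[F,a]$, so it equals $Z$. Thus $a$ is fixed-point-free on $F/Z$.

Elements of $F$ in distinct cosets of $Z$ are linearly independent over the image of $W[Z]$. Indeed, take a shortest relation $\sum\kappa_ig_i=0$ and choose $g\in F$ with $[g_1,g]\ne[g_2,g]$. Then $\sum\kappa_i([g_i,g]-[g_1,g])g_i=0$ is shorter. It is non-trivial, because $[g_2,g]-[g_1,g]$ is injective.

If $|F/Z|>q^{2q+2}$, we can choose $s_1,\dots,s_q\in F$ successively so that the $q^q$ products $s_1^{a^{j_1}}\cdots s_q^{a^{j_q}}$ are distinct modulo $Z$. The product of the degree one components of the $s_i$ is then non-zero, a contradiction. So $|F/Z|$ is bounded.

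Finally, let $U$ be an $a$-invariant soluble normal subgroup of $\bar P$. Then $C_U(F)\leq Z$. Otherwise, the last term of its derived series not contained in $Z$ would be nilpotent, and so would lie in $C_F(F)=Z$. The subgroup $C_U(F/Z)$ has bounded index in $U$ and induces an abelian group of automorphisms of $F$. So $U$ has bounded derived length.
\end{proof}

\subsection{Proof of Theorem \ref{t:CA} and its consequences}
The last steps use Mal'cev's local method and B.~Baumslag's passage from residual to fully residual properties \cite{Ba}.

\begin{proof}[Proof of Theorem \ref{t:CA}]
Both assertions are clear if $G$ is virtually abelian. By \cite[Theorem~A]{ShZZ}, we may thus assume that $G$ has an open normal pro-$p$ subgroup $P$. Since $G$ is not pro-$p$, it has an element $a$ of prime order $q\ne p$. Put $\Sigma=\Sigma(P)$, which is normal in $G$.

Let $P_i$ run over the directed family of finitely generated closed $a$-invariant subgroups of $P$, and let $g\in P\smallsetminus\Sigma$. The normal closure of $g$ is insoluble. By the uniform bound in Lemma~\ref{l:radical}, $g\notin\Sigma(P_i)$ for all large $i$. Theorem~\ref{t:aut}, applied to $P_i/\Sigma(P_i)$, gives a representation of $P_i$ of degree $n(q)$ that kills $\Sigma\cap P_i$ but not $g$. An ultraproduct of these is a representation of $P/\Sigma$ of degree $n(q)$ that does not kill $g$.

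So $P/\Sigma$ embeds in $\GL_{n(q)}$ over a product of fields. Inducing to $G/\Sigma$ proves (a).

In case (b) we have $\Sigma=1$. Two non-trivial normal subgroups of $P$ intersect non-trivially, since otherwise they commute and are abelian. So the normal closures of finitely many non-trivial elements have a common non-trivial element. A representation that does not kill this element kills none of the given ones. A second ultraproduct is then a faithful representation of $P$ over a field of characteristic $0$ or $p$. Induce it to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CSA}]
In a CSA-group, the centralizer of a non-trivial abelian normal subgroup is abelian, normal and malnormal. So it is the whole group. Theorem~\ref{t:CA}(b) therefore applies to every non-abelian profinite CSA-group that is not pro-$p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:simple}]
Take the Zariski closure of $P\ga$ in the representation just constructed. Let $\mathbf H=\mathbf S_1\times\dots\times\mathbf S_m$ be the adjoint semisimple quotient of its identity component. As $P$ has no non-trivial soluble normal subgroup, $P\ga$ embeds in $\mathrm{Aut}(\mathbf H)$. The closure of $P$ there has identity component $\mathbf H$.

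Let $\mathbf C$ be the closure of $C=C_P(a)$. Every element of $P$ has the form $c[g,a]$, so
\[
\dim\mathbf H\leq\dim\mathbf C+\dim\mathbf H-\dim C_{\mathbf H}(a).
\]
Hence $C_{\mathbf H}(a)^\circ=\mathbf C^\circ$ is abelian, and $a$ normalizes every $\mathbf S_i$. The automorphism $a$ is semisimple, so each $C_{\mathbf S_i}(a)^\circ$ is reductive and non-trivial \cite{St}. It is thus a non-trivial torus, and it is centralized by $C$. So $C$ also normalizes every $\mathbf S_i$, and therefore so does $P$.

The kernels of the maps $P\to\mathrm{Aut}(\mathbf S_i)$ intersect trivially, so one of them is trivial. Let $\mathbf S$ be the corresponding factor. The action of $P\ga$ on it is faithful, since $a$ does not centralize $P$.

If $q=2$, then the torus $C_{\mathbf S}(a)^\circ$ is a symmetric subgroup, so it has a dense orbit on the flag variety. The number of positive roots is then at most the rank, and $\mathbf S=\mathrm{PGL}_2$.
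\end{proof}

\end{document}
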